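\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\HH}{\mathbf H}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\db}{\bar\partial}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{The polar divisor of higher-order non-holomorphic Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

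\begin{document}
\maketitle

\begin{abstract}\noindent
The Eisenstein series $E^{m,n}$, twisted by a character and by powers of the modular symbols of two cusp forms, are known to be meromorphic in the whole $s$-plane. We determine their poles, for characters trivial on parabolic and elliptic elements. For any two nonzero cusp forms and almost every character, the poles of $E^{m,n}$ and of each of its Fourier coefficients are exactly the resonances of the Laplacian, and all have order exactly $m+n+1$. For every character and almost every pair of cusp forms, each resonance is a pole of some $E^{m,n}$, and the largest order for $m+n\leqslant d$ is $\kappa d+O(1)$ with $\kappa$ positive and rational. Both results come from showing that every resonance of every such character is an analytic continuation of the pole at $s=1$.
\end{abstract}

\section{Introduction}

Let $\G\subset\mathrm{PSL}_2(\mathbf R)$ be a cofinite Fuchsian group with cusps, acting on the upper half-plane $\HH$. As in \cite{Iw}, we write $\ca,\cb,\dots$ for its inequivalent cusps, $\G_\ca$ for their stabilizers and $\sigma_\ca$ for their scaling matrices. Let $X$ be the compactification of $\G\backslash\HH$. We assume that its genus $p$ is positive, so that the space $S_2(\G)$ of weight 2 cusp forms is not zero. The unitary characters of $\G$ which are trivial on all parabolic and elliptic elements form a torus $\T$ of dimension $2p$. For $\chi\in\T$, $f,g\in S_2(\G)$ and $m,n\geqslant0$, the higher-order Eisenstein series of Goldfeld \cite{Go} is
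\begin{equation}\label{eis}
E_\ca^{m,n}(z,s)=\sum_{\g\in\G_\ca\backslash\G}\chi(\g)\langle\g,f\rangle^m\overline{\langle\g,g\rangle}^{\,n}\Im(\sigma_\ca^{-1}\g z)^s,
\qquad \langle\g,f\rangle=\int_{z}^{\g z}f(w)\,dw .
\end{equation}

Jorgenson and O'Sullivan \cite[Theorems 2.2 and 6.5]{JO} continued \eqref{eis} from $\Re(s)>1$ to $\C$ and found its functional equation. On each disc they produce a holomorphic function $A_\ca(s)$ such that $A_\ca(s)^{m+n+1}$ clears the poles of $E_\ca^{m,n}$ and of its Fourier coefficients. This function involves an auxiliary Fredholm determinant, and their theorem does not say which of its zeros are poles, or of what order. Our purpose is to answer these two questions.

Earlier results on the poles concern particular points. Petridis and Risager analysed the pole at $s=1$, which governs the distribution of modular symbols \cite{PR1}, \cite{PR3}. At the spectral parameter of a Maass cusp form, O'Sullivan and Petridis expressed the residue for $m+n=1$ through Phillips--Sarnak integrals; see \cite{Pe}. The closest work to ours is \cite{PR2}. It shows that a series of some order has a pole at such a point if and only if a cusp form dissolves under the corresponding deformation of $\chi$, but it does not decide when this happens. In other directions, the continuation has been extended to iterated integrals \cite{CHO} and studied for representations unitary at the cusps \cite{DM}. The Fourier coefficients for $m+n=1$ are investigated in \cite{Co} and \cite{DFS}.

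As in \cite{Pe} and \cite{PR1}, we regard \eqref{eis} as a derivative with respect to the character. We then let the character become complex and very large. This device goes back to Thomas \cite{Th}, and Kn\"orrer and Trubowitz \cite{KT} used the behaviour at infinity to prove the irreducibility of the Bloch variety of a two-dimensional torus. Holomorphic phases with nondegenerate critical points were used for inverse problems by Bukhgeim \cite{Bu} and by Guillarmou and Tzou \cite{GT}. In our setting the eigenvalue equation degenerates to a matching problem for two Prym differentials, which can be analysed with Abel's theorem.

\section{Statement of results}

Let $\chi:\G\to\C^*$ be trivial on parabolic and elliptic elements. Consider functions $U$ on $\HH$, of polynomial growth at the cusps, with
\begin{equation}\label{form}
U(\g z)=\chi(\g)^{-1}U(z),\qquad \Delta U=s(1-s)U,
\end{equation}
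where $\Delta=-y^2(\partial_x^2+\partial_y^2)$. We call $U$ \emph{outgoing} if its constant term at each cusp is a multiple, possibly zero, of $y^{1-s}$. If a nonzero outgoing solution exists, $s$ is a \emph{resonance} of $\chi$. For $\chi\in\T$ the resonances form a discrete set. It contains the poles of the classical Eisenstein series and all $s$ for which $s(1-s)$ is a cuspidal eigenvalue. Each resonance has a multiplicity, whose definition is recalled in section \ref{cont}.

With $W_s(kz)=2\sqrt{|k|y}\,K_{s-1/2}(2\pi|k|y)e^{2\pi ikx}$, the Fourier expansion of \eqref{eis} is
\begin{equation}\label{four}
E_\ca^{m,n}(\sigma_\cb z,s)=\delta_{m0}\delta_{n0}\delta_{\ca\cb}y^s+\phi^{m,n}_{\ca\cb}(s)y^{1-s}+\sum_{k\neq0}\phi_{\ca\cb}^{m,n}(k,s)W_s(kz).
\end{equation}
Fix any point $z\in\HH$. Throughout, $F^{m,n}(s)$ stands for any one of
\begin{equation}\label{fam}
E_\ca^{m,n}(z,s),\qquad \phi_{\ca\cb}^{m,n}(s),\qquad \phi_{\ca\cb}^{m,n}(k,s),
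\end{equation}
with $\ca$, $\cb$ and $k\ne0$ arbitrary. We write $\pol_{s_0}$ for the order of the pole at $s_0$.

\begin{theorem}\label{thm1}
Let $f,g\in S_2(\G)$ be nonzero. For almost every $\chi\in\T$, all resonances have multiplicity one, and the following holds for all $m,n\geqslant0$ and all the functions \eqref{fam}. The poles of $F^{m,n}$ in $\C$ are exactly the resonances of $\chi$, and each has order exactly $m+n+1$.
\end{theorem}

For such $\chi$, therefore, the least possible denominator in the theorem of Jorgenson and O'Sullivan is $A(s)^{m+n+1}$, where $A$ has a simple zero at each resonance and no other zeros. Some characters have to be excluded, the trivial one among them. Our next result covers them all.

\begin{theorem}\label{thm2}
Let $\chi\in\T$ be arbitrary. The functions $F^{m,n}$ are holomorphic away from the resonances of $\chi$. For each resonance $s_0$, of multiplicity $\mu$, there is a rational number $\kappa\in(0,\mu]$, depending only on $\G$, $\chi$ and $s_0$, with these properties.
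\begin{enumerate}
\item For all $f,g$ we have $\pol_{s_0}F^{m,n}\leqslant\mu+\kappa(m+n)$. If $\chi^2=1$, we also have
$$\pol_{s_0}F^{m,n}\leqslant\mu\bigl(1+\lfloor (m+n)/2\rfloor\bigr).$$
\item For almost every pair $(f,g)$, and also for almost every $f$ with $g=f$, each of the families \eqref{fam} satisfies
$$\max_{m+n\leqslant d}\pol_{s_0}F^{m,n}=\kappa d+O(1)\qquad\text{as }d\to\infty .$$
If $p=1$, this holds for all nonzero $f$ and $g$.
\end{enumerate}
\end{theorem}

Thus a single Fourier coefficient at a single pair of cusps detects every resonance, cuspidal or not, once $m$ and $n$ are suitably chosen. The constant $\kappa$ is given by \eqref{kappa}. For real characters, part (i) essentially halves the exponent $m+n+1$.

Both theorems rest on the following one.

\begin{theorem}\label{thm3}
The pairs $(\chi,s)\in(\C^*)^{2p}\times\C$ for which $s$ is a resonance of $\chi$ form an irreducible analytic hypersurface. Outside a proper analytic subset of it the multiplicity is one.
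\end{theorem}

When $\G$ has torsion, \cite{JO} also allows characters that are nontrivial on elliptic elements. We do not treat these. Nor do we describe explicitly the null sets in Theorems \ref{thm1} and \ref{thm2}.

\section{Preliminary results}

\subsection{Complex characters}

Let $\cH\cong\C^{2p}$ be the space of complex harmonic 1-forms on $X$. Write $\alpha=\alpha'+\alpha''\in\cH'\oplus\cH''$ for the decomposition into holomorphic and antiholomorphic parts. Let $I_\alpha$ be the primitive of $\alpha$ vanishing at a fixed base point, on $\HH$ or on the universal cover $\widetilde X$ of $X$. Put
$$\chi_\alpha(\g)=\exp\bigl(I_\alpha(\g z)-I_\alpha(z)\bigr).$$
Every character trivial on parabolic and elliptic elements is of this form. It is unitary precisely when $\alpha$ lies in $\cH_u=\{\omega-\bar\omega:\omega\in\cH'\}$, and $\cH=\cH_u\oplus i\cH_u$. The set $\Lambda=\{\alpha:\chi_\alpha=1\}$ is a lattice in $\cH_u$. Its projections $\Lambda'\subset\cH'$ and $\Lambda''\subset\cH''$ are lattices too.

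If $U$ satisfies \eqref{form} with $\chi=\chi_\alpha$, then $e^{I_\alpha}U$ is $\G$-invariant. So $U$ may be viewed as a function on $\widetilde X$ with the cusps removed. We set
$$\cR=\{(\alpha,s)\in\cH\times\C: s\text{ is a resonance of }\chi_\alpha\}.$$
The distance of $\chi_\alpha$ from being unitary is measured by $\varpi(\alpha)=-\alpha'-\overline{\alpha''}\in\cH'$. This map is real-linear with kernel $\cH_u$.

\subsection{Fredholm families}\label{fred}

We use basic facts on analytic sets, such as Remmert's proper mapping theorem, as found in \cite{Ch}. We also use the following standard reduction; see \cite{GS}. Near any parameter, a holomorphic family $L$ of Fredholm operators can be multiplied on both sides by invertible holomorphic families so as to become the direct sum of an invertible family and a finite matrix $M$. Hence the lines in the kernels of $L$ form a complex space, proper over the parameter space. If the index is zero, we call $D=\det M$ a \emph{local determinant}. It is defined up to a nonvanishing factor and is unchanged by transposing $L$. If $D\not\equiv0$, then $DL^{-1}$ is holomorphic.

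\subsection{Pairs of Prym differentials}\label{prym}

For $\theta\in\cH$, consider smooth forms $h^+$ of type $(1,0)$ and $h^-$ of type $(0,1)$ on $X$ with
\begin{equation}\label{pr}
\db h^+=\theta''\wedge h^+,\qquad \partial h^-=\theta'\wedge h^-.
\end{equation}
The first equation says that $e^{-I_{\theta''}}h^+$ is holomorphic. So $h^+$ is a section of the canonical bundle twisted by the point of $\mathrm{Pic}^0(X)\cong\cH''/\Lambda''$ given by $\theta''$. Put $N=2p-2$. The theorems of Abel and Riemann--Roch give two facts.
\begin{itemize}
\item[(a)] A nonzero $h^+$ has $N$ zeros. The map $(\theta'',\C h^+)\mapsto\operatorname{div}h^+$ is a holomorphic covering of $\mathrm{Sym}^NX$ with group $\Lambda''$.
\item[(b)] Over $\theta''\notin\Lambda''$ the solutions $h^+$ form a holomorphic vector bundle of rank $p-1$.
\end{itemize}
The same holds for $h^-$ and $\theta'$ on the conjugate surface $\overline X$. Let $\cM$ be the complex space of all $(\theta,[h^+:h^-])$, where $(h^+,h^-)\ne(0,0)$ solves \eqref{pr} and is taken up to a common scalar. It is proper over $\cH$.

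Call the cusps and elliptic points of $X$ \emph{special}. The canonical system has no base points, so by Bertini's theorem there is a nonzero $\omega_0\in\cH'$ whose zeros $P_1,\dots,P_N$ are simple and not special. Take a coordinate $w$ centred at $P_j$ with $\omega_0=-d(w^2)$, and put
$$H_j^+=(h^+/dw)(P_j),\qquad H_j^-=(h^-/d\bar w)(P_j).$$
For $\eta=(\eta_1,\dots,\eta_N)$ with $|\eta_j|=1$, let $\Sigma_\eta\subset\cM$ be defined by the matching conditions
\begin{equation}\label{match}
\eta_jH_j^++\bar\eta_jH_j^-=0\qquad(1\leqslant j\leqslant N).
\end{equation}
The \emph{support} of a point of $\Sigma_\eta$ is $\{j:H_j^+\neq0\}=\{j:H_j^-\ne0\}$.

\begin{lemma}\label{level}
Let $\{1,2\}\subset S\subset\{1,\dots,N\}$. The points of $\Sigma_\eta$ with support $S$ and with a given value of $H_1^+/H_2^+$ form a set of dimension at most $|S|$.
\end{lemma}

\begin{proof}
Let $Y$ be a connected complex manifold in this set. After shrinking $Y$, we may suppose that $h^\pm$ vary holomorphically and vanish to constant order at each $P_j$. We may also suppose that their other zeros are $x_1,\dots,x_a$ and $y_1,\dots,y_b$ respectively, with constant multiplicities $e_i$ and $e_i'$, and that these define a holomorphic map $Y\to X^a\times\overline X{}^b$. Both forms vanish at $P_j$ for $j\notin S$, so $a,b\leqslant|S|$. By (a) and \eqref{match} the map has countable fibres. Shrinking again, it is an embedding.

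Let $\mathcal G$ be the space, modulo constants, of complex harmonic functions $G$ on $X\setminus\{P_j:j\in S\}$ with singularities $R_j\log|w|^2$ at $P_j$. The numbers $R_j$ determine $G$ and are subject only to $\sum R_j=0$. So $\dim\mathcal G=|S|-1$, and if $G\neq0$ then $\partial G$ and $\db G$ have finitely many zeros.

Let a dot denote a holomorphic derivative along $Y$, and put $\psi=\dot h^+/h^+$. This function has at most simple poles at the $x_i$, with residues $-e_i\dot x_i$, and satisfies $\db\psi=\dot\theta''$ elsewhere. Away from the singularities,
$$d(\psi\,\partial G)=\dot\theta''\wedge dG=-d(G\dot\theta''),$$
and the right side has integral zero. So the residues of $\psi\,\partial G$ add up to zero. This and the same argument for $h^-$ give
$$\sum_{j\in S}R_j\frac{\dot H_j^+}{H_j^+}=\sum_ie_i\,\partial G(x_i)\,\dot x_i,\qquad
\sum_{j\in S}R_j\frac{\dot H_j^-}{H_j^-}=\sum_ie_i'\,\db G(y_i)\,\dot{\bar y}_i .$$
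The two left sides are equal by \eqref{match}. Let $G_0$ have $R_1=1$, $R_2=-1$ and all other $R_j=0$. For $G_0$ the left sides vanish, because $H_1^+/H_2^+$ is constant. Hence on $Y$
\begin{equation}\label{abel}
\sum_ie_i\,\partial(G+cG_0)(x_i)\,dx_i-\sum_ie_i'\,\db G(y_i)\,d\bar y_i=0\qquad\text{for all }(c,G)\in\C\times\mathcal G.
\end{equation}

If these are $|S|$ independent relations at some point of $Y$, then $\dim Y\leqslant a+b-|S|\leqslant|S|$. Otherwise $Y$ lies in the projection of the analytic set of those $([c:G],x,y)$ for which all coefficients in \eqref{abel} vanish. Here $[c:G]$ runs over a projective space of dimension $|S|-1$. The fibre over $[c:G]$ is finite, except at the two points where $G=0$ or $G=-cG_0$. There its dimension is at most $\max(a,b)$. So again $\dim Y\leqslant|S|$.
\end{proof}

If $h^+\ne0$ vanishes at every $P_j$, then (a) shows that $\theta''=\lambda''$ and $h^+\in\C e^{I_\lambda}\omega_0$ for some $\lambda\in\Lambda$. There is a similar statement for $h^-$. The points of empty support with $\theta\in\Lambda'+\Lambda''$ therefore form countably many projective lines. We call the other points of empty support \emph{pure}. At a pure point one of $h^\pm$ is zero, and the pure points form a set of dimension $p$.

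\begin{lemma}\label{pure}
We have $\dim\Sigma_\eta\leqslant2p-1$. If $p\geqslant2$, then every irreducible analytic subset $Y\subset\Sigma_\eta$ of dimension at least $2$ on which $H_2^+=\dots=H_N^+=0$ contains a pure point.
\end{lemma}

\begin{proof}
If $p=1$, every support is empty and we are done. Let $p\geqslant2$. Let $h^+_x$ and $h^-_y$ have divisors $x+P_2+\dots+P_N$ and $y+P_2+\dots+P_N$. By (a), the corresponding $\theta''$ and $\theta'$ can be chosen, in countably many ways, holomorphically in $x\in\widetilde X$ and antiholomorphically in $y\in\widetilde X$. Each choice gives a map
$$(x,\bar y)\longmapsto\Bigl(\theta,\ \bigl[\bar\eta_1H_1^-(h^-_y)\,h_x^+:-\eta_1H_1^+(h_x^+)\,h_y^-\bigr]\Bigr)\in\Sigma_\eta .$$
It is holomorphic on the connected surface obtained by removing the discrete set where both $x$ and $y$ lie over $P_1$. These maps cover all points with support $\{1\}$. So supports of size one contribute dimension at most $2$. By Lemma \ref{level}, larger supports contribute at most $|S|+1\leqslant2p-1$. This proves the first claim.

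If $H_1^+$ vanishes on $Y$, then $Y$ contains a pure point because $\dim Y>1$. If not, the preimage of $Y$ under one of our maps has dimension $2$, and so is the whole surface. Take $x$ over $P_1$ and $y$ not over $P_1$. The image has empty support. Also $\theta'\notin\Lambda'$, since distinct points of $X$ are not linearly equivalent. So this point of $Y$ is pure.
\end{proof}

\section{The continuation in $s$ and the character}\label{cont}

Let $E_\ca(z,s;\alpha)$ be the series \eqref{eis} with $m=n=0$ and $\chi=\chi_\alpha$. We have $I_\alpha(\sigma_\ca z)\ll\|\alpha\|(1+|\log y|)$ by \cite[Section 3.2]{JO}. So for bounded $\alpha$ and large $\Re(s)$ the series converges locally uniformly and has an expansion \eqref{four}. Let $F(\alpha,s)$ denote the corresponding function in \eqref{fam}. If $\chi=\chi_{\alpha_0}$, termwise differentiation gives
\begin{equation}\label{deriv}
F^{m,n}(s)=\partial_a^m\partial_b^n\,F\bigl(\alpha_0+a\,f\,dz+b\,\overline{g\,dz},\,s\bigr)\Big|_{a=b=0}.
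\end{equation}
Joint continuation in $s$ and the character goes back to Bruggeman \cite{Br}. We derive the form we need by the truncation method of \cite{LP} and \cite{CV}.

Fix a large height $Y$. Let $\cW$ consist of those $u$ in the Sobolev space $H^1(\G\backslash\HH)$ whose constant terms $u_\cb(y)$ do not depend on $y$ for $y\geqslant Y$. The embedding $\cW\subset L^2$ is compact \cite{LP}. Choose smooth functions $\psi_\alpha$ on $X$, linear in $\alpha$, so that $\alpha^c=\alpha-d\psi_\alpha$ vanishes in the cuspidal zones $y\geqslant Y-1$. Put $J_\alpha=I_\alpha-\psi_\alpha$. With $dA$ the hyperbolic area, define $L(\alpha,s):\cW\to\cW^*$ by the bilinear form
$$\int(du-u\alpha^c)\wedge*(dv+v\alpha^c)-s(1-s)\int uv\,dA-\frac{(1-s)^2}{Y}\sum_\cb u_\cb(Y)v_\cb(Y).$$
This operator is polynomial in $(\alpha,s)$. It is a compact perturbation of an isomorphism, hence Fredholm of index zero. Let $D(\alpha,s)$ be its local determinant. The \emph{multiplicity} of a resonance is the order of vanishing of $D$ in the variable $s$.

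\begin{prop}\label{joint}
\begin{enumerate}
\item The zero set of $D$ is $\cR$, which is a hypersurface. For $\alpha\in\cH_u$ the resonances are discrete. Up to nonvanishing factors, $D(\alpha,s)=D(-\alpha,s)=D(\alpha+\lambda,s)$ for $\lambda\in\Lambda$.
\item Each $F(\alpha,s)$ is meromorphic on $\cH\times\C$, and $DF$ is holomorphic.
\item The point $(0,1)$ lies on $\cR$, and $\partial_sD(0,1)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Integration by parts shows that $L(\alpha,s)u$ equals the functional $v\mapsto\sum c_\cb v_\cb(Y)$ exactly when the following hold. The function $e^{-J_\alpha}u$ satisfies the eigenvalue equation below height $Y$, its nonconstant Fourier modes satisfy it at all heights, and
\begin{equation}\label{robin}
u_\cb'(Y-0)-(1-s)u_\cb(Y)/Y=c_\cb .
\end{equation}
Now continue the constant terms past $Y$ as solutions of their differential equation. This identifies such $u$ with the solutions of \eqref{form} of polynomial growth that satisfy \eqref{robin}. The outgoing solutions are those with all $c_\cb=0$. So $\cR$ is the zero set of $D$.

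If $\alpha\in\cH_u$ and $s$ is non-real with $\Re(s)>1$, an outgoing solution is square integrable with non-real eigenvalue, hence zero. The analytic Fredholm theorem now shows that $\cR$ is a hypersurface and that its slice at $\alpha$ is discrete. The transpose of $L(\alpha,s)$ is $L(-\alpha,s)$. Multiplication by $e^{J_\lambda}$ conjugates $L(\alpha,s)$ to $L(\alpha+\lambda,s)$. This proves (i).

Where it converges, $E_\ca(z,s;\alpha)$ corresponds to $c_\cb=\delta_{\ca\cb}(2s-1)Y^{s-1}e^{J_\alpha(\ca)}$, which is entire. Applying $L^{-1}$ continues $E_\ca$, with $DE_\ca$ holomorphic as a function valued in $L^2_{\rm loc}(\HH)$. By elliptic regularity the same is true pointwise. It is true of the Fourier coefficients as well, since for each $s$ and $k$ there is a height at which $W_s(kz)\neq0$. This proves (ii).

The kernels of $L(0,1)$ and of its transpose consist of the constants. At $\alpha=0$ and $u=v=1$, the bilinear form has $s$-derivative $\Vol(\G\backslash\HH)\ne0$ at $s=1$. This proves (iii).
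\end{proof}

By \eqref{deriv} this recovers the continuation of $F^{m,n}$, and shows that it is holomorphic away from the resonances. The functional equation follows too. The difference
$$E_\ca(z,1-s;\alpha)-\sum_\cb\phi_{\ca\cb}(1-s;\alpha)E_\cb(z,s;\alpha)$$
is outgoing, so it vanishes identically. Leibniz's rule then gives the functional equation of \cite[Theorem 2.2]{JO}.

\section{Large characters}

\subsection{Paths of descent}

Fix a smooth conformal metric on $X$. Suppose that
\begin{equation}\label{seq}
\omega_\nu\in\Lambda',\qquad t_\nu\to\infty,\qquad \omega_\nu/t_\nu\to\omega_0 .
\end{equation}
We take $\nu$ large and often write $\omega$ and $t$ for $\omega_\nu$ and $t_\nu$. Near $P_j$ the form $\omega$ has a simple zero $P_{j,\nu}$. There is a coordinate $w$ centred at this zero, converging to the one chosen earlier, with $\omega=-t\,d(w^2)$. Fix lifts of the $P_j$ to $\widetilde X$. After passing to a subsequence,
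$$\exp\bigl(i\Im I_\omega(P_{j,\nu})\bigr)\to\eta_j\qquad(1\leqslant j\leqslant N).$$

We study the characters $\chi_\alpha$ with $\alpha=\theta-\omega$ and $\theta$ bounded. If $e^{I_\alpha}U$ is a function on $X$, put
\begin{equation}\label{hh}
h^+=e^{I_\theta-I_\omega}\,\partial U,\qquad h^-=e^{I_\theta-\overline{I_\omega}}\,\db U .
\end{equation}
Both are forms on $X$, because $\omega-\bar\omega\in\Lambda$, and
\begin{equation}\label{dU}
dU=e^{-I_\theta}\bigl(e^{I_\omega}h^++e^{\overline{I_\omega}}h^-\bigr).
\end{equation}

From each point of $\widetilde X$ we build an infinite \emph{descending path} of bounded speed, in steps. Fix a small $\delta>0$. From a point of a disc $|w|\leqslant\delta$, move horizontally in $w$, away from the imaginary axis, for a distance $2\delta$. From any other point, move to the left in the coordinate $I_\omega/t$ for a fixed small distance. Then $\Re I_\omega$ decreases along the path. By time $r$ it has fallen by at least $ct\min(r,r^2)$, and by at least $ctr$ if the path starts outside the discs. Here $c>0$ does not depend on $\nu$. Meanwhile $I_\theta$ changes by $O(r)$.

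Suppose that $U$ is locally Lipschitz on $\widetilde X$, smooth off the special points, and that $|h^+|+|h^-|\leqslant1$. Since $e^{I_\alpha}U$ is bounded, $U$ tends to zero along descending paths. Integrating \eqref{dU} along them gives
\begin{equation}\label{small}
e^{I_\alpha}U\ll t^{-1/2}\ \text{ on }X,\qquad e^{I_\alpha}U\ll t^{-1}\ \text{ on fixed small discs about the special points.}
\end{equation}

Let $C_j$ be the real segment $-\delta\leqslant w\leqslant\delta$ through $P_{j,\nu}$, prolonged at both ends by descending paths. For any bounded forms $h^\pm$, continuous off the special points, define
$$\ell_{j,\nu}(\theta,h^+,h^-)=\sqrt{t/\pi}\;e^{(I_\theta-\Re I_\omega)(P_{j,\nu})}\int_{C_j}e^{-I_\theta}\bigl(e^{I_\omega}h^++e^{\overline{I_\omega}}h^-\bigr).$$
This is holomorphic in $\theta$ and linear in $(h^+,h^-)$. It vanishes when $h^\pm$ come from a function $U$ as above. On the segment we have $I_\omega=I_\omega(P_{j,\nu})-tw^2$, and the rest of $C_j$ contributes an exponentially small amount. Hence
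\begin{equation}\label{laplace}
\ell_{j,\nu}(\theta,h^+,h^-)\longrightarrow\eta_jH_j^++\bar\eta_jH_j^- .
\end{equation}
The convergence is uniform for bounded $\theta$ and for $h^\pm$ in a set that is compact in the supremum norm.

\subsection{The limit of the eigenvalue equation}

\begin{prop}\label{limit}
Suppose that $\theta_\nu\to\theta$, that $s_\nu$ is bounded, and that $(\theta_\nu-\omega_\nu,s_\nu)\in\cR$. Then $\theta$ lies in the projection of $\Sigma_\eta$ to $\cH$.
\end{prop}

\begin{proof}
Let $U$ be a nonzero outgoing solution for $\alpha=\theta_\nu-\omega_\nu$ and $s=s_\nu$. We first modify it near the special points.

At a cusp use the coordinate $q=\exp(2\pi i\sigma_\cb^{-1}z)$. At an elliptic point of order $l$, let $q$ be the $l$-th power of the disc coordinate. Put $r=|q|$ and let $\Delta_0$ be the Euclidean Laplacian in $q$. In both cases the equation on a small disc $r\leqslant r_0$ reads
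$$\Delta_0U=V(r)U,\qquad V(r)\ll(r\log r)^{-2}.$$
Write $U=C\varphi(r)+U^\perp$, where $U^\perp$ has mean zero on circles. At a cusp $\varphi=(\log1/r)^{1-s}$, because $U$ is outgoing. At an elliptic point $\varphi$ is the radial eigenfunction with $\varphi(0)=1$. In both cases $r\varphi'/\varphi\to0$ as $r\to0$, uniformly for bounded $s$. The Fourier expansion at a cusp, or the Taylor expansion at an elliptic point, shows that $U^\perp$ has bounded gradient in $q$. We need no uniformity in this last statement.

Let $\psi$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. At every special point of $\widetilde X$ replace $\varphi$ by
$$\widetilde\varphi(r)=\varphi(1/t)+\psi(tr)\bigl(\varphi(r)-\varphi(1/t)\bigr),$$
and call the resulting function $\widetilde U$. It is nonzero and locally Lipschitz, and it has the same multiplier as $U$. Since $r\varphi'/\varphi$ and $r^2V$ tend to zero,
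\begin{equation}\label{cut}
\Delta_0\widetilde\varphi=o\bigl(t^2|\varphi(1/t)|\bigr)\qquad(r\leqslant1/t).
\end{equation}
Define $h_\nu^\pm$ from $\widetilde U$ by \eqref{hh}, and scale so that $\sup(|h_\nu^+|+|h_\nu^-|)=1$. Then \eqref{small} applies to $\widetilde U$.

On $r\leqslant1/t$ the function $|e^{I_\alpha}|$ is constant up to bounded factors. There $U^\perp$ is $\widetilde U$ minus its circular mean, so $e^{I_\alpha}U^\perp\ll r$. Also $C\varphi(1/t)$ is a circular mean of $\widetilde U$, so $e^{I_\alpha}C\varphi(1/t)\ll1/t$. Together with \eqref{small} and \eqref{cut}, this gives
$$e^{I_\alpha}\Delta_0\widetilde U\ll B_t(r):=\frac{\min(r,1/t)}{r^2\log^2r}+\epsilon_t\,t\,\mathbf 1_{r\leqslant1/t}\qquad(r\leqslant r_0),$$
where $\epsilon_t\to0$. For small $r_0$ the function $B_t$ is decreasing. By rearrangement and dominated convergence,
$$\sup_{q'}\int_{|q|\leqslant r_0}\frac{B_t(|q|)}{|q-q'|}\,d^2q\leqslant2\pi\int_0^{r_0}B_t(r)\,dr\longrightarrow0 .$$
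Outside these discs, $e^{I_\alpha}\partial\db\widetilde U\ll t^{-1/2}$ by \eqref{small}.

Now $\db h_\nu^+-\theta_\nu''\wedge h_\nu^+=e^{I_\alpha}\db\partial\widetilde U$. There is no extra mass at the special points, because $h_\nu^+$ is bounded. Taking Cauchy transforms, we see that $e^{-I_{\theta_\nu''}}h^+_\nu$ is locally the sum of a holomorphic form and a form tending uniformly to zero. The conjugate statement holds for $h_\nu^-$. By Montel's theorem, a subsequence of $(h_\nu^+,h_\nu^-)$ converges uniformly to a solution of \eqref{pr}. This solution is nonzero by our normalization. Each $\ell_{j,\nu}$ vanishes at $(\theta_\nu,h_\nu^+,h_\nu^-)$, so \eqref{laplace} shows that the limit satisfies \eqref{match}.
\end{proof}

\section{Irreducibility}

Let $Z$ be the union of the $\Lambda$-translates of one irreducible component of $\cR$. Like every hypersurface in $\C^{2p+1}$, it is the zero set of an entire function $\Xi$. Put $Z(s)=\{\alpha:(\alpha,s)\in Z\}$. We shall show that $0\in Z(1)$. Two lemmas on analytic sets that we need are proved in Appendix \ref{app}.

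\subsection{Reduction to $s=1$}

\begin{prop}\label{meets}
The set $Z(1)$ is not empty.
\end{prop}

\begin{proof}
Choose $s_*$ with $Z(s_*)\neq\emptyset$. By Lemma \ref{tube}, after multiplying $\omega_0$ by a constant, there are $\alpha_\nu\in Z(s_*)$ and $t_\nu\to\infty$ with
\begin{equation}\label{escape}
\varpi(\alpha_\nu)/t_\nu\to\omega_0 .
\end{equation}
Translate $\alpha_\nu$ by $\Lambda$ to make $\alpha_\nu''$ bounded. Then choose $\omega_\nu\in\Lambda'$ so that $\theta_\nu=\alpha_\nu+\omega_\nu$ is bounded. Now \eqref{seq} holds. Along a subsequence, $\eta$ is defined and $\theta_\nu\to\theta$.

By Lemma \ref{pure}, the projection of $\Sigma_\eta$ is a proper analytic subset of $\cH$. So there is $v\in\cH$ such that the circle $\{\theta+\xi v:|\xi|=1\}$ avoids it. Let $K$ be the segment from $s_*$ to $1$. By Proposition \ref{limit}, for large $\nu$ the function $\Xi(\alpha_\nu+\xi v,s)$ has no zero with $|\xi|=1$ and $s\in K$. Its number of zeros in $|\xi|<1$ is therefore the same for all $s\in K$. This number is positive at $s_*$, hence also at $1$.
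\end{proof}

\subsection{Harmonic functions with a multiplier}

At $s=1$ the outgoing solutions are bounded near the cusps. So they are just the harmonic functions on $\widetilde X$ with multiplier $\chi_\alpha^{-1}$, and the forms \eqref{hh} satisfy \eqref{pr} exactly. Examples are
\begin{equation}\label{exp}
U=e^{-I_\alpha},\qquad\alpha\in\cH'\cup\cH''.
\end{equation}

\begin{prop}\label{contains}
The set $Z(1)$ contains $\cH'$ or $\cH''$.
\end{prop}

\begin{proof}
By Proposition \ref{meets}, $Z(1)$ is nonempty. It has dimension at least $2p-1$ at each point.

Let $p=1$, and apply \eqref{hh} with $\omega=0$. Since $N=0$, a nonzero $h^+$ forces $\alpha''\in\Lambda''$, and a nonzero $h^-$ forces $\alpha'\in\Lambda'$. So $Z(1)$ lies in the union of the $\Lambda$-translates of the lines $\cH'$ and $\cH''$. It contains one of these translates, and the claim follows. From now on let $p\geqslant2$.

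\emph{Step 1: limit sets.} Consider the complex space of pairs $(\alpha,\C U)$, with $\alpha\in Z(1)$ and $U\neq0$ outgoing at $s=1$. Let $\widetilde Z$ be the union of its components of dimension at least $2p-1$. Its image in $Z(1)$ is closed, and the other components have nowhere dense image. So $\widetilde Z$ maps onto $Z(1)$.

To a point of $\widetilde Z$ attach the vector $\mathbf b\in[0,1]^N$ with entries
$$b_j=|h^+(P_j)|\big/\sup(|h^+|+|h^-|).$$
It depends only on $|e^{I_\alpha}\partial U|$ and $|e^{I_\alpha}\db U|$. So it is $\Lambda$-invariant and independent of how we write $\alpha=\theta-\omega$. The same formula defines $\mathbf b$ continuously on $\cM$.

By Lemma \ref{tube} we may scale $\omega_0$ so that $Z(1)$ contains a sequence satisfying \eqref{escape}. Let $\mathcal K$ be the set of all limits of $\mathbf b$ along sequences in $\widetilde Z$ that satisfy \eqref{escape} for some $t_\nu\to\infty$. It is nonempty and compact. Let $S$ be minimal among the supports of its elements. By minimality, the elements with support $S$ form a compact set. Choose one of them, $\mathbf b^*$. If $|S|\geqslant2$, say $\{1,2\}\subset S$, choose it so that $b_1/b_2$ is as large as possible.

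Take a sequence in $\widetilde Z$ giving $\mathbf b^*$, and choose $\omega_\nu$ and $\eta$ as in the proof of Proposition \ref{meets}. Formula \eqref{hh} with $\omega=\omega_\nu$ maps the part of $\widetilde Z$ with $\alpha\notin\Lambda$ injectively and properly into the part of $\cM$ with $\theta\notin\omega_\nu+\Lambda$. Let $Z_\nu$ be the image. It is analytic there, of dimension at least $2p-1$ at each point, and the excluded part of $\cM$ leaves every compact set.

All $\ell_{j,\nu}$ vanish on $Z_\nu$. So by \eqref{laplace} the sets $Z_\nu$ accumulate only on $\Sigma_\eta$. By Lemmas \ref{pure} and \ref{kur}, a subsequence converges to an analytic set $Z_\infty\subset\Sigma_\eta$ of pure dimension $2p-1$. We have $\mathbf b\in\mathcal K$ on all of $Z_\infty$, and $\mathbf b=\mathbf b^*$ at some point.

\emph{Step 2: $Z_\infty$ contains a pure point.} At the point just mentioned, the set
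$$Z_\infty\cap\{H_j^+=0\text{ for }j\notin S\}$$
has dimension at least $2p-1-(N-|S|)=|S|+1$. If $|S|\geqslant2$, then $|H_1^+/H_2^+|$ has a local maximum on this set at that point. By the maximum principle the ratio is locally constant, which contradicts Lemma \ref{level}.

So we may assume that $S\subset\{1\}$. Then $Z_\infty\cap\{H_2^+=\dots=H_N^+=0\}$ is nonempty, of dimension at least $2$. Lemma \ref{pure} provides a pure point.

\emph{Step 3: conclusion.} The lattice $\Lambda$ preserves each $Z_\nu$, acting by $(\theta,h^\pm)\mapsto(\theta+\lambda,e^{I_\lambda}h^\pm)$. Suppose that $h^-=0$ at our pure point. After a translation, this point is $(\theta_0,[\omega_0:0])$ with $\theta_0\in\cH'\setminus\Lambda'$.

Near it, normalize $h^+$ by a linear condition. By (a) and (b), $\cM$ is a manifold there. Since the zeros of $\omega_0$ are simple, we may take as coordinates $H_1^+,\dots,H_N^+$ together with $2p-1$ coordinates for $(\theta',h^-)$. By \eqref{laplace} and the implicit function theorem, there is a fixed polydisc in which, for large $\nu$, the equations $\ell_{1,\nu}=\dots=\ell_{N,\nu}=0$ define a graph over the variables $(\theta',h^-)$. This graph is a connected manifold of dimension $2p-1$. The part of $Z_\nu$ in the polydisc is nonempty and lies in the graph, so it is the whole graph.

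Finally take $\theta\in\cH'$ near $\theta_0$, and $\alpha=\theta-\omega_\nu$. The function \eqref{exp} gives the point $(\theta,[\omega_\nu-\theta:0])$. For large $\nu$ this lies in the polydisc and satisfies the equations, so it belongs to $Z_\nu$. Hence $Z(1)$ contains an open subset of $\cH'$, and therefore all of $\cH'$. If instead $h^+=0$ at the pure point, the same argument gives $\cH''$, since $\theta-\omega_\nu\equiv\theta-\bar\omega_\nu$ modulo $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{joint}(iii), exactly one component $\cR_0$ of $\cR$ passes through $(0,1)$. By Proposition \ref{contains}, every component is a $\Lambda$-translate of $\cR_0$. So $\cR/\Lambda$ is irreducible. The points of higher multiplicity form the analytic set $D=\partial_sD=0$, which does not contain $(0,1)$.
\end{proof}

\section{The poles}

\subsection{Almost every character}

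Let $\cR^\circ\subset\cR$ be the dense set of points of multiplicity one. Locally it is a graph $s=\varrho(\alpha)$. By Proposition \ref{joint}(ii),
\begin{equation}\label{res}
F(\alpha,s)=\frac{R_F(\alpha)}{s-\varrho(\alpha)}+\text{a holomorphic function}.
\end{equation}
The residue $R_F$ and the directional derivatives $\partial_v\varrho$ are holomorphic functions on $\cR^\circ/\Lambda$. By Theorem \ref{thm3} this is a connected manifold.

\begin{lemma}\label{nonzero}
No $R_F$ vanishes identically. Neither does $\partial_v\varrho$ for any nonzero $v\in\cH'\cup\cH''$.
\end{lemma}

\begin{proof}
We work near $(0,1)$. There the residue of $E_\ca$ is an outgoing solution, and such solutions are unique up to a scalar. At $(0,1)$ the residue is the constant $1/\Vol(\G\backslash\HH)$. This settles the first two functions in \eqref{fam}.

For small $\alpha\in\cH'\cup\cH''$, \eqref{exp} shows that $\varrho(\alpha)=1$ and that the residue is a nonzero multiple of $e^{-I_\alpha}$. Take $\alpha=a\omega_0$, and recall that $\omega_0$ does not vanish at the cusp $\cb$. For $k>0$, the coefficient of $q^k=W_1(kz)$ in $e^{I_\alpha(\cb)-I_\alpha}$ is then a polynomial in $a$ of degree exactly $k$. For $k<0$ use $a\bar\omega_0$. This settles the third function.

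Suppose that $\partial_v\varrho\equiv0$ for $v=\omega$ or $v=\bar\omega$, with $0\neq\omega\in\cH'$. Since $\varrho=1$ on both $\cH'$ and $\cH''$, we get $\varrho(\epsilon(\omega-\bar\omega))=1$ for small real $\epsilon$. This gives a nonzero harmonic function on $\widetilde X$ with a nontrivial unitary multiplier. The maximum principle rules that out.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $v_1=f\,dz$ and $v_2=\overline{g\,dz}$. Call a point of $\cR$ bad if it is not in $\cR^\circ$, or if one of the countably many functions $R_F$, $\partial_{v_1}\varrho$, $\partial_{v_2}\varrho$ vanishes there. By Theorem \ref{thm3} and Lemma \ref{nonzero}, the bad points lie in countably many complex manifolds of dimension less than $2p$. Stratifying by rank, we see that the same holds for their projections to $\cH$.

A nonzero holomorphic function cannot vanish on a subset of $\cH_u$ of positive measure. So almost every $\alpha_0\in\cH_u$ has no bad point above it. Let $s_0$ be a resonance of such an $\alpha_0$. By \eqref{deriv} and \eqref{res}, the Laurent expansion of $F^{m,n}$ at $s_0$ begins with
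$$\frac{(m+n)!\;R_F\,(\partial_{v_1}\varrho)^m(\partial_{v_2}\varrho)^n}{(s-s_0)^{m+n+1}},$$
and the numerator is not zero.
\end{proof}

\subsection{Every character}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\chi=\chi_{\alpha_0}$, and put $\beta=\alpha-\alpha_0$ and $x=s-s_0$. By Weierstrass preparation we may take
$$D=x^\mu+a_1(\beta)x^{\mu-1}+\dots+a_\mu(\beta),\qquad a_j(0)=0 .$$
By Lemma \ref{nonzero}, $\varrho$ is nowhere locally constant, so the $a_j$ are not all zero. Let $o_j$ be the order of vanishing of $a_j$ at $0$, and set
\begin{equation}\label{kappa}
\kappa=\max_j\ j/o_j\in(0,\mu].
\end{equation}
Write $F=\sum_dF_d(\beta,x)$ with $F_d$ homogeneous of degree $d$ in $\beta$. By \eqref{deriv},
\begin{equation}\label{hom}
F_d\bigl(f\,dz+\overline{g\,dz},\,x\bigr)=\sum_{m+n=d}\frac{F^{m,n}(s)}{m!\,n!}.
\end{equation}
The Laurent coefficients of $F^{m,n}$ are polynomials of bidegree $(m,n)$ in $(f,\bar g)$.

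To prove (i), expand
$$F=DF\cdot x^{-\mu}\sum_{l\geqslant0}\Bigl(-\sum_ja_j(\beta)x^{-j}\Bigr)^l .$$
Since $j\leqslant\kappa o_j$, a term of degree $d$ in $\beta$ has a pole of order at most $\mu+\kappa d$. If $\chi^2=1$, then $2\alpha_0\in\Lambda$, and Proposition \ref{joint}(i) shows that each $a_j$ is even. So only $l\leqslant d/2$ can contribute in degree $d$. This gives the second bound.

To prove (ii), write $\kappa=A/B$ with positive integers $A,B$, and substitute $\beta=\epsilon^Av$, $x=\epsilon^B$. Then $D=\epsilon^{B\mu}D^*(\epsilon,v)$, where $D^*$ is holomorphic for bounded $v$ and small $\epsilon$. By \eqref{kappa}, $Q(v)=D^*(0,v)$ is a nonconstant polynomial with $Q(0)=1$. Thus
\begin{equation}\label{blow}
\epsilon^{B\mu}F=DF/D^*=\sum_{l\geqslant0}\epsilon^l\,\Psi_l(v),
\end{equation}
where each $Q^{l+1}\Psi_l$ is a polynomial.

We claim that some $\Psi_l$ is not a polynomial. Choose $v_0$ with $Q(v_0)=0$, and $R>1$ with $Q(\xi v_0)\neq0$ on $|\xi|=R$. The series \eqref{blow}, evaluated at $\xi v$, converges uniformly for $|\xi|=R$, $v$ near $v_0$ and $\epsilon$ small. If every $\Psi_l$ were a polynomial, it would also converge uniformly at $\xi=1$, by the maximum principle. Then $DF/D^*$ would be holomorphic near $(0,v_0)$.

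But $D^*$ vanishes at $(0,v_0)$ and not identically on $\epsilon=0$, so it has zeros nearby with $\epsilon\ne0$. There our substitution is locally biholomorphic. So $F$ would be holomorphic at a point of $\cR$. This is impossible, since $R_F\neq0$ on a dense subset of $\cR$ by Lemma \ref{nonzero}. The claim follows.

Fix such an $l$. Since $Q^{l+1}\Psi_l$ is a polynomial and $Q(0)=1$, each homogeneous part of $\Psi_l$ of large degree is determined linearly by a bounded number of preceding ones. Infinitely many of these parts are nonzero, so the degrees $d$ in which they are nonzero have bounded gaps. By \eqref{blow}, the part of degree $d$ is the coefficient of $x^{-(\kappa d+\mu-l/B)}$ in $F_d$.

For each such $d$, \eqref{hom} gives a pair $m+n=d$ for which the same coefficient of $F^{m,n}$ is a nonzero polynomial in $(f,\bar g)$. This polynomial vanishes only on a null set, and the same is true after setting $g=f$. When $p=1$ it is a monomial. There are only countably many $d$, $s_0$ and $F$. Together with (i), this proves (ii).
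\end{proof}

\section{An example}

Let $\G=\G_0(11)$, which has genus one. Take $\chi=1$ and let $f=g$ be the newform of weight 2. For $k\neq0$,
$$\phi^{m,n}_{\infty\infty}(k,s)=\frac{\pi^s|k|^{s-1}}{\Gamma(s)}\sum_{c>0,\ 11\mid c}\frac1{c^{2s}}\sum_{\substack{d\bmod c\\(c,d)=1}}\langle\g,f\rangle^m\overline{\langle\g,f\rangle}^{\,n}e^{2\pi ikd/c},$$
where $\g\in\G$ has bottom row $(c,d)$. The resonances include the parameters $1/2\pm it_j$ of all Maass cusp forms for $\G$. They also include $\rho/2$ for every nontrivial zero $\rho$ of the Riemann zeta function, since these points are poles of the Eisenstein series of level one.

Fix $k$. By Theorem \ref{thm2}, each of these points is a pole of infinitely many of the Dirichlet series above, and the largest order grows linearly with $m+n$. At $s=1$ we have $\mu=1$, so the order is at most $1+\lfloor(m+n)/2\rfloor$. By \cite{PR1}, $E^{m,m}_\infty$ attains this bound. So the second estimate in Theorem \ref{thm2}(i) cannot be lowered in general, and the trivial character is an exception to Theorem \ref{thm1}.

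\appendix
\section{Two lemmas on analytic sets}\label{app}

The first lemma is an application of the convexity of the components of the complement of an amoeba, familiar from \cite{GKZ}.

\begin{lemma}\label{tube}
Let $Z\subset\cH$ be the zero set of an entire function $\Xi$. Suppose that $Z$ is nonempty and $\Lambda$-invariant. Then there are $\alpha_\nu\in Z$ and $t_\nu\to\infty$ such that $\varpi(\alpha_\nu)/t_\nu$ tends to a nonzero multiple of $\omega_0$.
\end{lemma}

\begin{proof}
The set $\varpi(Z)$ is closed, because $\cH_u/\Lambda$ is compact. Take $\omega_1\in\varpi(Z)$. It suffices to show that $\varpi(Z)\cap(\omega_1+\C\omega_0)$ is unbounded. If it is not, a large circle about $\omega_1$ in this line lies in one component $\Omega$ of $\cH'\setminus\varpi(Z)$. Bochner's theorem \cite[Theorem 2.5.10]{Ho} says that a holomorphic function on a connected tube extends to its convex hull. Applied to $1/\Xi$ on $\varpi^{-1}(\Omega)$, it shows that $\Xi$ has no zero over $\omega_1$. This is a contradiction.
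\end{proof}

We say that sets $Z_\nu$ \emph{converge} to $Z_\infty$ if every point of $Z_\infty$ is a limit of points $z_\nu\in Z_\nu$, and every accumulation point of any sequence $z_\nu\in Z_\nu$ lies in $Z_\infty$. In a second countable space some subsequence always converges, and the limit is closed.

\begin{lemma}\label{kur}
Let $\Sigma\subset\cM$ be analytic of dimension at most $d$. Let $Z_\nu$ be analytic subsets of open sets which eventually contain any given compact subset of $\cM$. Suppose that each $Z_\nu$ has dimension at least $d$ at all its points, and that $Z_\nu\to Z_\infty\subset\Sigma$. Then $Z_\infty$ is a union of $d$-dimensional irreducible components of $\Sigma$.
\end{lemma}

\begin{proof}
Let $z\in Z_\infty$. Embed a neighbourhood of $z$ in $\C^d\times\C^e$ so that $z=0$ is isolated in $\Sigma\cap(\{0\}\times\C^e)$. There are arbitrarily small polydiscs $B'\times B''$ about $0$ such that $\overline{B'}\times\partial B''$ misses $\Sigma$. For large $\nu$, the set $Z_\nu\cap(B'\times B'')$ is then nonempty and proper over $B'$. Its fibres are compact analytic subsets of $B''$, hence finite. So it maps onto $B'$. Passing to the limit, $Z_\infty\cap(B'\times B'')$ also maps onto $B'$.

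Let $\Sigma^\circ$ be the set of regular points of $\Sigma$ of dimension $d$. The rest of $\Sigma$ has smaller dimension, so $z$ is a limit of points of $Z_\infty\cap\Sigma^\circ$. If $z\in\Sigma^\circ$, choose the coordinates so that $\Sigma$ is a graph over $B'$. Then $Z_\infty$ contains a neighbourhood of $z$ in $\Sigma$. Thus $Z_\infty$ is the closure of a union of connected components of $\Sigma^\circ$, as required.
\end{proof}

\end{document}
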